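\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\osc}{\operatorname{osc}}

\title{Complete Convergence for Perturbations of the Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of voter model perturbations with any number of colors and general bulk and boundary nucleation, at a small but fixed perturbation strength. We treat finite range models in dimension $d\ge3$, and long range models in dimensions one and two. If the associated reaction-diffusion equation has a stable interior equilibrium that invades, then the particle system has exactly one translation invariant stationary law in which all colors are present, and this law has exponentially decaying correlations. With bulk nucleation the system is ergodic. With two colors the complete convergence theorem holds from every initial state. This was known for cancellative perturbations; we need no cancellative duality, color symmetry or monotonicity. In particular, complete convergence holds for the spatial Lotka-Volterra model along every ray of its coexistence cone. The main ingredient is a coupling in which disagreements of opposite signs cancel. It exists because only a sparse set of sites has long lived descendants.
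\end{abstract}

\section{Introduction}

\subsection{General voter model perturbations}

Many models of spatial competition reduce to the voter model at one value of their parameters. Cox, Durrett and Perkins \cite{CDP13} developed a theory of the nearby systems, the voter model perturbations (VMP's). For $d\ge3$ and two colors, they proved that local densities follow a reaction-diffusion equation, and they used this equation to construct stationary laws in which both colors coexist. Newman, Ravishankar and Schertzer \cite{NRS17} formulated VMP's with $q$ colors in terms of bulk and boundary nucleation. For nearest neighbor models in $d=1$ they found a random scaling limit, dual to the Brownian net with killing. In both works the limit is meant to give information on the particle system itself; see also \cite[Section 8.1]{SSS17}.

The basic questions about the particle system are to find its stationary laws and their domains of attraction. A scaling limit controls bounded rescaled times, and a block construction turns it into the existence of a stationary law. Neither gives uniqueness or convergence. Durrett \cite{D09} points to this gap and asks for general methods to close it.

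The closest earlier result is the complete convergence theorem of Cox and Perkins \cite{CP14}, extended in the plane in \cite{CP23}. It applies to cancellative VMP's, that is, to two color models with an annihilating dual. For the Lotka-Volterra model of \cite{NP99} this covers the case of equal competition parameters. Ergodicity of certain one dimensional models with nucleation was proved by percolation methods in \cite{MNR13}. Complete convergence for some other particle systems with long range was proved in \cite{DM91,BCCGO24}.

Here we prove uniqueness and convergence under a hypothesis on the reaction-diffusion equation alone.

\subsection{Bulk and boundary nucleations. The reaction term}

We identify color $i\in\{1,\dots,q\}$ with the $i$th vertex of the simplex $\Sigma$ of probability vectors in $\R^q$. The process $\xi_t\in\{1,\dots,q\}^{\Z^d}$ runs in continuous time. Each site $x$ makes two kinds of moves.
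\begin{itemize}
\item Voter move: at rate $1$, it copies the color of $x+y$, where $y$ has law $p$.
\item Nucleation: at rate $\eps$, it draws $(Y_1,\dots,Y_m)$ from a law $Q$ and takes a new color with distribution $g^\eps(\xi(x+Y_0),\dots,\xi(x+Y_m))$, where $Y_0=0$.
\end{itemize}
The rules $g^\eps:\{1,\dots,q\}^{m+1}\to\Sigma$ are arbitrary, except that $g^\eps\to g$ as $\eps\to0$. In the language of \cite{NRS17}, a constant rule is a bulk noise, a rule that respects unanimous inputs is a boundary noise, and $g^\eps$ may be any mixture of the two. We consider two settings.
\begin{itemize}
\item[(F)] {\it Finite range.} Here $d\ge3$, and $p$ and $Q$ are fixed and finitely supported. The kernel $p$ is symmetric, vanishes at $0$ and is positive on unit vectors. We put $R=1$.
\item[(L)] {\it Long range.} Here $d\in\{1,2\}$, the kernel $p$ is uniform on $\{0<|y|\le R\}$, and $Q=p^{\otimes m}$. The range is $R=\lfloor\eps^{-\gamma}\rfloor$, with $\frac12<\gamma<\frac32$ if $d=1$ and $0<\gamma<\frac34$ if $d=2$.
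\end{itemize}
We use the sup norm in space and the $\ell^1$ norm on $\R^q$.

In case (F), run coalescing $p$-walks forever from $Y_0,\dots,Y_m$. They define a random partition of $\{0,\dots,m\}$. In case (L), take the partition into singletons. Given $u\in\Sigma$, color the classes independently with law $u$, and let $c_i$ be the color of index $i$. The {\it reaction term} is the polynomial
\[
f(u)=\E\,g(c_0,\dots,c_m)-u .
\]
Let $\mathsf C$ be the covariance matrix of $p$ in case (F), and one third of the identity in case (L). The associated equation, for $\Sigma$-valued $u$, is
\begin{equation}\label{pde}
\partial_tu=\tfrac12\operatorname{div}(\mathsf C\operatorname{grad}u)+f(u).
\end{equation}

\subsection{Convergence to equilibrium}

\begin{defin}
Let $\rho\in\Sigma$ be a zero of $f$ with positive coordinates. It is {\em stable} if all eigenvalues of $Df(\rho)$ on $\{v:\sum_iv_i=0\}$ have negative real part. It {\em invades} if there are $\delta_0,L_0>0$ such that $u(t,x)\to\rho$ as $t\to\infty$, uniformly for $x$ in compact sets, and uniformly over all solutions of \eqref{pde} with $|u(0,x)-\rho|\le\delta_0$ for $|x|\le L_0$.
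\end{defin}

Let $\Omega_*$ be the set of configurations for which, for some $r$, infinitely many boxes of side $r$ contain all $q$ colors. By Poincar\'e recurrence, a translation invariant law under which all colors are a.s.\ present is carried by $\Omega_*$. A {\it trap} is a constant configuration that the process cannot leave.

\begin{teo}\label{main}
Assume (F) or (L), and suppose that $f$ has a stable zero $\rho$ that invades. For all sufficiently small $\eps$ there is a stationary law $\nu_\eps$ with the following properties.
\begin{enumerate}
\item (Equilibrium) $\nu_\eps$ is translation invariant, is carried by $\Omega_*$, and has exponentially decaying correlations. As $\eps\to0$, $\nu_\eps(\xi(0)=i)\to\rho_i$.
\item (Uniqueness) If $\xi_0\in\Omega_*$, then $\xi_t\Rightarrow\nu_\eps$. In particular, $\nu_\eps$ is the only translation invariant stationary law under which all colors are a.s.\ present.
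\item (Ergodicity) If $g^\eps$ always gives positive probability to every color, then $\xi_t\Rightarrow\nu_\eps$ for every $\xi_0$.
\item (Complete convergence) If $q=2$, then for every $\xi_0$,
\[
\xi_t\ \Rightarrow\ \beta_1\delta_{\mathbf 1}+\beta_2\delta_{\mathbf 2}+(1-\beta_1-\beta_2)\nu_\eps .
\]
Here $\beta_i$ is the probability of reaching the constant configuration $\mathbf i$ in finite time if $\mathbf i$ is a trap, and $\beta_i=0$ otherwise.
\end{enumerate}
\end{teo}

For two colors the hypothesis can be read from the graph of one polynomial. Write $u\in[0,1]$ for the frequency of the first color, and regard $f$ as a scalar function.

\begin{cor}\label{two}
Let $q=2$. Suppose that $u\mapsto\int_0^uf$ has a unique maximizer $\rho$ on $[0,1]$, that $0<\rho<1$, and that $f'(\rho)<0$. Then complete convergence holds for all small $\eps$. In particular, every stationary law, translation invariant or not, is a mixture of $\nu_\eps$ and traps.
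\end{cor}

Thus other stable zeros of $f$, if there are any, produce no further stationary laws. The Appendix applies these results to the Lotka-Volterra model, to evolutionary games with $q$ strategies, and to Potts type nucleation.

\subsection{Duality to branching-coalescing random walks}

We construct the process from independent Poisson processes of events at each site. A voter event at $x$ carries an arrow from the site that is copied. A nucleation event at $x$ carries arrows from $x+Y_1,\dots,x+Y_m$, and a uniform mark that selects the new color. A {\it path} moves forward in time and may follow arrows, but may not stay at a site through a voter event at that site.

The {\it descendants} $\zeta^a_t$ of $a$ are the sites reached at time $t$ by paths from $(a,0)$. Following paths backward from $(x,t)$ gives the {\it dual} $(A^x_r)_{r\le t}$, a system of branching and coalescing random walks. The color $\xi_t(x)$ is determined by the events that this dual meets and by $\xi_0$ on $A^x_t$. Duals from disjoint sets can be coupled with independent duals, marks included, until they meet. Using the same events for two initial states gives the {\it basic coupling}.

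\subsection{Idea of the proof}

In the basic coupling, disagreements may multiply even when $\rho$ is stable. Stability only makes their signed density decay. We therefore have to cancel disagreements of opposite signs that never touch.

Put $N=1/\eps$. A site has descendants after time $N$ with probability $O(1/N)$, and two given sites both have descendants with probability $O(1/N^2)$. It follows that discrete derivatives almost commute with the dynamics (Lemma \ref{comm}). This has two consequences. First, exchanging the colors of two sites at distance much less than $\sqrt N$ has little effect on the future law, in transport distance. This lets us reduce the disagreements to about $N$ per box of diffusive size. Second, changing one color affects the future law by much less than $1/N$ in total variation, because one cannot tell which ancestral line landed on the changed site. This removes the remaining disagreements. A contour argument then handles regions of atypical density.

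The interpolations that we use are in the spirit of path coupling \cite{BD97}. Contraction and smoothing are also combined, in a different way, in the ergodic theory of stochastic PDE \cite{HM06}.

\subsection{Perspectives}

The theorem does not cover a fixed kernel in $d\le2$. In the regime of \cite{NRS17} an interval of diffusive size contains only $O(1)$ ancestors, whereas our total variation estimate needs many. In the plane their number grows logarithmically, so a finer version of the argument may apply. We also leave open the case where $\int_0^uf$ has several maximizers.

\subsection{Outline of the rest of the paper}

Section \ref{s:dual} contains the estimates on the dual and on local densities. In Section \ref{s:block} we show that a change made in one block of typical density is forgotten. Theorem \ref{main} is proved in Section \ref{s:global}. Corollary \ref{two} and the examples are in the Appendix.

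\section{The dual process at the diffusive scale}\label{s:dual}

\subsection{Scaling and notation}

From now on we speed up time by $N=1/\eps$ and shrink space by $R\sqrt N$. Voter moves have rate $N$ and nucleations have rate $1$. Put
\[
n=(R\sqrt N)^d,\qquad \eta=N/n,\qquad s=\eta^{2/(d+1)},\qquad M=\log^2N .
\]
Thus $n$ is the number of sites per unit volume. In both (F) and (L), the quantities $n$, $1/\eta$ and $Ns$ are of the order of positive powers of $N$.

We always take $\eps$ small. Constants $c,C>0$ do not depend on $\eps$ or on configurations, and $C_\tau$ may also depend on a fixed time horizon $\tau\ge1$. A quantity is {\it negligible} if it is $O(N^{-k})$ for every $k$. An event holds {\it with overwhelming probability} (w.o.p.) if its complement has negligible probability. Such statements, and all $o(1)$ terms, are uniform in the initial configuration.

Let $\cL$ and $T_t$ be the generator and semigroup of the process, and put $U_t(x)=\E\,\xi_t(x)$. Let $\Delta$ and $P_t$ be the generator and kernel of the rescaled $p$-walk. The standard bound on convolution powers of $p$ gives
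\begin{equation}\label{heat}
P_t(x,y)\le h(t):=e^{-Nt}+CR^{-d}(1+Nt)^{-d/2}.
\end{equation}
In both settings $N\int_0^\tau h\le C_\tau$, and $h(t)\le C_\tau/(nt^{d/2})$ for $s\le t\le\tau$. By the local central limit theorem, for $t\ge s/2$ the law $P_t(0,\cdot)$, spread uniformly over the lattice cells, is within $o(1)$ in total variation of the Gaussian law with covariance $t\mathsf C$. In particular,
\begin{equation}\label{tv}
\sum_y|P_t(x,y)-P_t(x',y)|\le C|x-x'|/\sqrt t+o(1)\qquad(t\ge s/2).
\end{equation}

Let $q_t(x,z)=\P(z\in A^x_t)=\P(x\in\zeta^z_t)$, which depends only on $x-z$. The dual is dominated by a branching random walk with branching rate $1$ and steps of size $O(N^{-1/2})$. Hence
\begin{equation}\label{q}
q_t(x,z)\le C_\tau h(t)\quad(t\le\tau),\qquad \sum_zq_t(x,z)e^{|x-z|}\le Ce^{Ct}\quad(t\ge0),
\end{equation}
and the dual of a site travels distance $r$ by time $t$ with probability at most $Ce^{Ct-r}$.

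Write $\osc_zF$ for the largest change of a function $F$ caused by recoloring $z$. The basic coupling gives
\begin{equation}\label{osc}
\osc_zT_tF\le\sum_xq_t(x,z)\osc_xF .
\end{equation}
Continuous functions with summable oscillations are in the domain of $\cL$ \cite[Chapter I]{L85}. This justifies the differentiations below.

\begin{lem}\label{meet}
Let $t\le\tau$. Let $J^x_t$ be the number of transitions of the dual of $x$ by time $t$, plus $N\int_0^t|A^x_r|dr$. Given this dual, the sum over $x'\ne x$ of the probabilities that an independent dual from $x'$ meets it by time $t$ is at most $C_\tau J^x_t$. Moreover $\E J^x_t\le C_\tau Nt$, $\E(J_t^x)^2\le C_\tau N^2$ and $\E|A^x_t|^2\le C_\tau$.
\end{lem}

\begin{proof}
A meeting starts at a transition of one of the two duals. By \eqref{q}, after summing over $x'$, the second dual occupies a given site with probability at most $C_\tau$ and enters it at rate at most $C_\tau N$. This gives the first claim. The moment bounds follow from domination by the branching random walk.
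\end{proof}

\subsection{Ancestors are sparse}

\begin{prop}\label{sparse}
For $\frac12\le t\le1$ and $a\ne b$,
\[
\P(\zeta^a_t\ne\emptyset)\le\frac CN,\qquad
\P(\zeta^a_t\ne\emptyset,\ \zeta^b_t\ne\emptyset)\le\frac C{N^2},\qquad
\E\big[|\zeta^a_t|;\ \zeta^b_t\ne\emptyset\big]\le\frac CN .
\]
\end{prop}

\begin{proof}
{\bf Step 1.} Without nucleations, the survival probability is the density $\varrho$ of coalescing walks started from every site. We claim that, in the original units, $\varrho(t)\le C/t$ for $t\le N$. We repeat the argument of Bramson and Griffeath \cite{BG80} in order to include case (L). We may assume that $\varrho\ge1/N$.

If $\varrho R^d\ge4$, then counting pairs of particles in boxes of side $R$ gives $\varrho'\le-c\varrho^2$. Otherwise, partition space into boxes of side $r=\lceil(8/\varrho)^{1/d}\rceil$ and put $v=(r/R)^2$, so that $1\le v\le CN$. Pair off the particles within each box. The density of pairs is at least $\varrho/4$. Two independent walks from one box spend expected time at least $cv/r^d$ together by time $v$. Once they have met, this expected time is at most $C$, by \eqref{heat}. So each pair coalesces with probability at least $cv\varrho$. This gives both $v\le C/\varrho(t)$ and $1/\varrho(t+v)\ge1/\varrho(t)+cv$. Iterating proves the claim.

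{\bf Step 2.} Return to rescaled time, and put $\sigma(t)=\P(\zeta_t^a\ne\emptyset)$. A surviving path either uses only voter arrows up to time $t/2$, or uses a nucleation arrow before then. The expected number of nucleation events by time $t/2$ with an input in $\zeta^a$ is at most $Ct$. Hence
\[
\sigma(t)\le C/(Nt)+Ct\,\sigma(t/2)\qquad(t\le1).
\]
So $Nt\sigma(t)$ is bounded by a constant on a small fixed interval. Since $\sigma$ is decreasing, $\sigma(t)\le C/(1+Nt)$ for $t\le1$.

{\bf Step 3.} Consider paths from $a$ and $b$ to time $t$. Either they are disjoint, or their first common point is a nucleation event, because every other point has only one predecessor. Disjoint paths are certified by disjoint parts of the Poisson processes. Reimer's inequality \cite{R00}, applied after discretizing time, therefore bounds the probability of disjoint paths by the product of the probabilities. In particular, the expected number of nucleation events in $[r,r+dr]$ reached by disjoint paths from $a$ and $b$ is at most
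\[
\E^Q\sum_{i,j}\sum_yq_r(y+Y_i,a)\,q_r(y+Y_j,b)\,dr\le Ch(r)\,dr .
\]
The second quantity in the proposition is thus at most
\[
\sigma(t)^2+C\int_0^th(r)\sigma(t-r)dr\le\frac C{N^2}+\frac{C\log N}{nN}\le\frac C{N^2}.
\]
For the third, fix the endpoint of the path from $a$, argue in the same way, and sum over the endpoint. The result is at most $C\sigma(t)+C\int_0^th\le C/N$.
\end{proof}

\subsection{Local densities}

\begin{lem}\label{conc}
Fix $\alpha,\delta>0$. If $t\le\tau$ and $\varphi$ is a probability vector on the sites with $\max\varphi\le N^{-\alpha}$, then $|\sum_x\varphi(x)(\xi_t(x)-U_t(x))|\le\delta$ w.o.p.
\end{lem}

\begin{proof}
Let $F$ be a coordinate of $\sum_x\varphi(x)\xi(x)$. By \eqref{q} and \eqref{osc}, the martingale $r\mapsto T_{t-r}F(\xi_r)$ has jumps at most $C_\tau N^{-\alpha}$. Its predictable quadratic variation is at most $C_\tau N\int_0^\tau\min(N^{-\alpha},h(r))dr$. Splitting the integral at $N^{\alpha/2-1}$ bounds this by a negative power of $N$. The Bernstein inequality for martingales completes the proof.
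\end{proof}

Put $G_x(\xi)=\E^Qg^\eps(\xi(x+Y_0),\dots,\xi(x+Y_m))-\xi(x)$. Then
\begin{equation}\label{mean}
\partial_tU_t(x)=\Delta U_t(x)+\E\,G_x(\xi_t).
\end{equation}

\begin{lem}\label{loceq}
We have $T_sG_x(\xi)=f(P_s\xi(x))+e_x(\xi)$, where $\|e_x\|_\infty+\sum_z\osc_ze_x=o(1)$.
\end{lem}

\begin{proof}
Run the dual from $x+Y_0,\dots,x+Y_m$ for time $s$. The event that it meets a nucleation has probability $O(s)$, and the expected number of particles on this event is $O(s)$. Its contribution can be included in $e_x$. So can the effect of replacing $g^\eps$ by $g$.

Otherwise the dual produces a partition of $\{0,\dots,m\}$ and an endpoint for each class. We claim that their joint law is within $o(1)$ in total variation of the partition defining $f$, with independent endpoints of law $P_s(x,\cdot)$. In case (F), by transience, a coalescence after time $K/N$ has probability tending to zero as $K\to\infty$. We may therefore continue independently from time $K/N$ and apply the local central limit theorem. In case (L), the random starting points remove the term $e^{-Nt}$ from \eqref{heat}. A coalescence then has probability at most $CN\int_0^1R^{-d}(1+Nt)^{-d/2}dt=o(1)$, and \eqref{tv} applies.

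Under the comparison law the expectation is exactly $f(P_s\xi(x))$. The remaining error is the integral, against a signed measure of mass $o(1)$, of bounded functions of at most $m+1$ sites each. Both bounds follow.
\end{proof}

Partition the lattice into {\it cubes} of $\lfloor(Ns)^{1/4}\rfloor$ sites per side. Their rescaled side is $o(\sqrt s)$, and Lemma \ref{conc} applies to cube averages and to $\varphi=P_s(x,\cdot)$. Let $\bar\xi:\R^d\to\Sigma$ be equal on each cube to the average of $\xi$ there. The next lemma is a uniform version, for $q$ colors, of the limit theorem of \cite{CDP13}.

\begin{lem}\label{hydro}
Let $u$ solve \eqref{pde} with $u(0,\cdot)=\bar\xi_0$. For fixed $t_0>0$, we have $|U_t(x)-u(t,x)|=o(1)$ uniformly in $x$ and in $t\in[t_0,\tau]$.
\end{lem}

\begin{proof}
By \eqref{mean}, $P_sU_{t-s}=U_t+O(s)$. Lemmas \ref{conc} and \ref{loceq} then give $\E G_x(\xi_t)=f(U_t(x))+o(1)$ for $t\ge s$. Hence
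\[
U_t=P_t\xi_0+\int_0^tP_{t-r}f(U_r)dr+o(1).
\]
Replace $P$ by the Gaussian semigroup and $\xi_0$ by $\bar\xi_0$. By the local central limit theorem, the error in sup norm is bounded and tends to zero locally uniformly in $t\in(0,\tau]$. Now apply Gronwall's lemma.
\end{proof}

\section{Loss of memory in a single block}\label{s:block}

Let $0<\delta\le\min(\delta_0,\frac12\min_i\rho_i)$; its value is fixed below. A cube is {\it good} for $\xi$ if $|\bar\xi-\rho|\le\delta$ there. We say that $\xi$ is good on a set if every cube meeting that set is good. Group the cubes into congruent cubical {\it blocks}, indexed by $\Z^d$, of rescaled side $L\sim\log^4N$. A block is good if all its cubes are good. The {\it neighbors} of block $j$ are the $3^d$ blocks $j'$ with $|j-j'|\le1$, including $j$ itself.

\begin{prop}\label{forget}
One can choose $\delta$, independently of $\eps$, with the following property. Suppose that $\xi$ and $\xi'$ differ only in one block, and that its neighbors are good for both. Then for $t\ge L$ the laws of the entire configurations $\xi_t$ and $\xi_t'$ are at total variation distance $o(1)$.
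\end{prop}

The proof uses three estimates. Let $D$ be the set where $\xi$ and $\xi'$ differ, let $H(\xi,\xi')=|D|$, and let $D^r$ be the $r$-neighborhood of $D$. Partition space into cubical {\it cells} of a fixed side $\lambda\le1$, and put
\[
H_\lambda(\xi,\xi')=\sum_{\text{cells }V}\Big|\sum_{x\in V}(\xi(x)-\xi'(x))\Big| .
\]
In $H_\lambda$, disagreements of opposite signs within a cell cancel. In the next two propositions, $D$ is contained in a ball of radius $L$.

\begin{prop}[Signed contraction]\label{signed}
Suppose that $\xi$ and $\xi'$ are good on $D^{2M}$, and put $H=|D|$. In the basic coupling, for small $\eps$,
\[
\E H_\lambda(\xi_\tau,\xi'_\tau)\le(Ce^{-c\tau}+C_\tau\delta)H+C_{\tau,\lambda}\sqrt{NL^dH}.
\]
The constants do not depend on $\delta$.
\end{prop}

\begin{prop}[Cancellation]\label{cancel}
For every $\alpha>0$ there is $\lambda>0$ such that, for small $\eps$, one can couple $\xi_1$ and $\xi_1'$ so that
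\[
\E H(\xi_1,\xi_1')\le\alpha H(\xi,\xi')+CH_\lambda(\xi,\xi'),
\]
and so that they agree outside $D^M$ with probability at least $1-CL^d/N$. The constant in the displayed bound does not depend on $\alpha$ or $\lambda$.
\end{prop}

Fix two colors $i,j$, and write $\nabla_aF(\xi)=F(\xi^{a,i})-F(\xi^{a,j})$, where $\xi^{a,i}$ is $\xi$ with color $i$ placed at $a$.

\begin{prop}[Smoothing]\label{smooth}
Suppose that all cubes within distance $1$ of $z$, with at most one exception, are good for $\xi$. Then for every local $F$ with $|F|\le1$,
\[
|\nabla_zT_1F(\xi)|\le CN^{-1}M^{d/2}\eta^{1/(2d+2)} .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{forget} (assuming Propositions \ref{signed}--\ref{smooth})]
A {\it round} consists of the basic coupling for time $\tau$, followed by the coupling of Proposition \ref{cancel} for time $1$. During the first part, the expected number of disagreements grows by a factor at most $C_\tau$. So, as long as the two propositions apply, a round that starts with $H$ disagreements ends on average with at most
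\[
(Ce^{-c\tau}+C_\tau\delta+C_\tau\alpha)H+C_{\tau,\lambda}\sqrt{NL^dH}.
\]
Choose $\tau$ large, then $\delta$ and $\alpha$ small, and then $\lambda$. The bound becomes
\begin{equation}\label{round}
\tfrac12H+CNL^d .
\end{equation}

Goodness persists through a round. Indeed, let $u$ solve \eqref{pde} with $|u(0,\cdot)-\rho|\le\delta$ within distance $M/2$ of $x$. Linearization at $\rho$ gives
\[
|u(\tau+1,x)-\rho|\le(Ce^{-c\tau}+C_\tau\delta)\delta+o(1).
\]
Our choices can be made so that this is at most $\delta/2$. By Lemmas \ref{conc} and \ref{hydro}, a good ball of radius $O(L)$ then loses at most $M$ of its radius in a round, w.o.p.

Run $k_0=\lceil\log_2(1/\eta)\rceil$ rounds. Stop if this persistence fails in either copy, or if the disagreements spread by more than $M$ in either part of a round. By \eqref{q} and Proposition \ref{cancel}, we stop with probability $o(1)$. Since $k_0M=o(L)$, the hypotheses of both propositions hold until we stop. Initially $H\le CnL^d$. By \eqref{round}, the expected number of disagreements at the end, on the event that we have not stopped, is at most $CNL^d$.

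On that event, change one configuration into the other site by site, finishing each cube before starting the next. Proposition \ref{smooth} applies to every change. After one more unit of time, the total variation distance is therefore at most
\[
o(1)+CL^dM^{d/2}\eta^{1/(2d+2)}=o(1).
\]
The time used is less than $L$, and total variation distance does not increase afterwards.
\end{proof}

\subsection{Proof of Proposition \ref{signed}}

We may assume $H\ge1$. Put $\chi_t=\xi_t-\xi_t'$ and $d_t=\E\chi_t$. By \eqref{q}, $\E\|\chi_t\|_1\le C_\tau H$, and the sites outside $D^{M/2}$ contribute a negligible amount to this expectation.

{\bf Step 1. The mean.} By \eqref{mean}, $\partial_td_t=\Delta d_t+b_t$, where $b_t(x)=\E[G_x(\xi_t)-G_x(\xi_t')]$ and $\|b_t\|_1\le C_\tau H$. Let $\delta\le t\le\tau$, and put $v=P_s\xi_{t-s}$ and $v'=P_s\xi'_{t-s}$. The oscillation bound in Lemma \ref{loceq} and translation invariance give
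\[
\big\|b_t-\E[f(v)-f(v')]\big\|_1=o(1)H .
\]
For $x\in D^M$, Lemmas \ref{conc} and \ref{hydro} show that $v(x)$ and $v'(x)$ are within $C_\tau\delta$ of $\rho$ w.o.p. In that case
\[
\big|f(v(x))-f(v'(x))-Df(\rho)(v(x)-v'(x))\big|\le C_\tau\delta\,|v(x)-v'(x)| .
\]
The other sites contribute negligibly. Also $\E(v-v')=P_sd_{t-s}$, which is within $C_\tau sH$ of $d_t$ in $\ell^1$. Using the crude bound on $b_t$ for $t<\delta$, we get
\[
\int_0^\tau\|b_t-Df(\rho)d_t\|_1\,dt\le C_\tau\delta H .
\]
The coordinates of $d_t(x)$ and $b_t(x)$ sum to zero. Stability and Duhamel's formula give $\|d_\tau\|_1\le(Ce^{-c\tau}+C_\tau\delta)H$.

{\bf Step 2. The fluctuations.} We work with one coordinate of $\chi_\tau$ at a time. The value $\chi_\tau(x)$ is determined by the dual of $x$, and vanishes unless $A^x_\tau$ meets $D$. Replacing the dual of $x'$ by an independent one changes $\chi_\tau(x')$ only if the two duals meet. By Lemma \ref{meet} and translation invariance,
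\begin{align*}
\sum_{x,x'}|\operatorname{Cov}(\chi_\tau(x),\chi_\tau(x'))|
&\le C_\tau\sum_{z\in D}\sum_x\E[1+J^x_\tau;\ z\in A^x_\tau]\\
&=C_\tau H\,\E\big[(1+J^0_\tau)|A^0_\tau|\big]\le C_\tau NH .
\end{align*}
At most $C_\lambda L^d$ cells meet $D^M$. By the Cauchy-Schwarz inequality, the expected absolute deviations of their sums add up to at most $C_{\tau,\lambda}\sqrt{NL^dH}$. The other cells contribute negligibly. \qed

\subsection{A commutation estimate}

For $a\ne b$, let $\osc_{a,b}F$ be the maximum of $\osc_b\nabla_aF$ over the two colors in the definition of $\nabla$. Write $b\sim a$ if $b\neq a$ and an arrow can join $a$ and $b$, in either direction. Put
\[
\omega_a(F)=\osc_aF+\max_{b\sim a}\big(\osc_bF+N\osc_{a,b}F\big).
\]

\begin{lem}\label{comm}
For local $F$ and $r\le\frac12$,
\[
\Big\|\nabla_zT_1F-\sum_aP_r(z,a)\,T_r\nabla_aT_{1-r}F\Big\|_\infty\le C\int_0^r\sum_aP_t(z,a)\,\omega_a(T_{1-t}F)\,dt .
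\]
For $\frac12\le t\le1$, we have $\omega_a(T_tF)\le C/N$ if $|F|\le1$, and $\omega_a(T_tF)\le C$ if $\osc_xF\le1$ for all $x$.
\end{lem}

\begin{proof}
We compute $\nabla_a\cL F-\cL\nabla_aF$ event by event. Let $\phi$ be the map on configurations made by an event. Its contribution is its rate times
\[
\nabla_a(F\circ\phi)-(\nabla_aF)\circ\phi .
\]
This vanishes if the event neither reads nor writes $a$. There are three other cases.
\begin{itemize}
\item For a voter event at $a$, it equals $-\nabla_aF$.
\item Suppose that $b$ copies $a$. Displaying only the colors at $a$ and $b$,
\[
\nabla_a(F\circ\phi)=[F(i,i)-F(j,i)]+[F(j,i)-F(j,j)] .
\]
So the expression equals $\nabla_bF+O(\osc_{a,b}F)$.
\item For a nucleation at $b$ that involves $a$, it is at most $4\osc_bF$ in absolute value. These events have total rate at most $m+1$.
\end{itemize}
Adding up, and letting $\Delta$ act on the index $a$, we get
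\[
\nabla_a\cL F=\cL\nabla_aF+\Delta\nabla_aF+O(\omega_a(F)).
\]
This holds for all functions with summable oscillations. The first claim follows by differentiating $t\mapsto\sum_aP_t(z,a)T_t\nabla_aT_{1-t}F$.

Given the events, $F(\xi_t)$ does not depend on the initial color of a site without descendants. If $|F|\le1$, this gives
\[
\osc_aT_tF\le2\P(\zeta_t^a\ne\emptyset),\qquad\osc_{a,b}T_tF\le4\P(\zeta^a_t\ne\emptyset,\ \zeta^b_t\ne\emptyset).
\]
For general $F$ it gives
\begin{equation}\label{second}
\osc_{a,b}T_tF\le2\,\E\Big[\sum_{x\in\zeta^a_t}\osc_xF;\ \zeta^b_t\ne\emptyset\Big].
\end{equation}
The remaining claims follow from \eqref{osc} and Proposition \ref{sparse}.
\end{proof}

\subsection{Proof of Proposition \ref{cancel}}

Assume $\alpha\le1$. Let $w(x)=1$ on $D^M$ and $w(x)=nN$ elsewhere. We will show that every local $F$ with $\osc_xF\le w(x)$ for all $x$ satisfies
\begin{equation}\label{kant}
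|T_1F(\xi)-T_1F(\xi')|\le\alpha H(\xi,\xi')+CH_\lambda(\xi,\xi').
\end{equation}
Kantorovich duality on finite sets of sites, followed by a weak limit, then gives a coupling for which $\E\sum_xw(x)1\{\xi_1(x)\ne\xi_1'(x)\}$ obeys the same bound. Since the right side of \eqref{kant} is at most $CnL^d$, both conclusions follow.

For $a\in D^{M/2}$, the sites outside $D^M$ contribute negligibly to \eqref{osc} and \eqref{second}, by \eqref{q}. So for $t\in[\frac12,1]$ we have $\omega_a(T_tF)\le C$ on $D^{M/2}$, and $\omega_a(T_tF)\le CnN$ everywhere. In particular, recoloring one site of $D$ changes $T_1F$ by at most $C$.

Now let $z,z'\in D$ lie in one cell and carry colors $i$ and $j$ in some configuration. Let $\hat\xi$ be that configuration with color $j$ at both sites. Exchanging the two colors changes $T_1F$ by $\nabla_{z'}T_1F(\hat\xi)-\nabla_zT_1F(\hat\xi)$. A walk from $D$ leaves $D^{M/2}$ by time $1$ with negligible probability. Hence Lemma \ref{comm} and \eqref{tv} bound this change by
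\[
Cr+C\lambda/\sqrt r+o(1).
\]
This is at most $\alpha$ if we choose first $r$ and then $\lambda$ small.

In each cell $V$, recolor $\frac12|\sum_{x\in V}(\xi(x)-\xi'(x))|$ sites of $D\cap V$ so that the color counts of $\xi$ match those of $\xi'$. Then at most $|D\cap V|$ exchanges within $D\cap V$ complete the transformation into $\xi'$ on $V$. Summing over the cells proves \eqref{kant}. \qed

\subsection{Proof of Proposition \ref{smooth}}

Write $F(\xi_1)=\Psi(\xi_s)$, where the random function $\Psi$ is determined by the events in $(s,1]$. It depends only on the colors in the set $\cA$ of sites $a$ such that $(a,s)$ has descendants at time $1$. The pair $(\Psi,\cA)$ is independent of $\xi_s$. Put
\[
\cA'=\{a\in\cA:|a-z|\le M\sqrt s\},\qquad \pi_a=P_s(z,a).
\]
The total weight $\pi_a$ of the sites with $|a-z|>M\sqrt s$ is negligible. Lemma \ref{comm} with $r=s$ therefore gives
\begin{equation}\label{start}
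\nabla_zT_1F(\xi)=\E\sum_{a\in\cA'}\pi_a\nabla_a\Psi(\xi_s)+O(s/N).
\end{equation}
Put $\eta_1=\eta^{1/(d+1)}$. By the choice of $s$, we have $\eta/s^{d/2}=s^{1+d/2}/\eta=\eta_1$. Proposition \ref{sparse} and \eqref{heat} give
\begin{equation}\label{moments}
\E\sum_{a\in\cA'}\pi_a^2\le\frac C{Nns^{d/2}}=\frac{C\eta_1}{N^2},\qquad
\E\Big(\sum_{a\in\cA'}\pi_a\Big)^2\le\frac C{N^2}.
\end{equation}

{\bf Step 1. Decoupling.} Condition on $(\Psi,\cA)$. Define colors $(Z(a))_{a\in\cA}$ from independent duals of duration $s$: one for each $a\in\cA'$, and one for the whole set $\cA\setminus\cA'$. We can couple $Z$ with $\xi_s$ so that they agree on $\cA$ unless two of these duals meet. Let $B\le1$ be the conditional probability of such a meeting.

There are at most $Cns^{d/2}M^d$ sites within distance $M\sqrt s$ of $z$. Any two sites both belong to $\cA$ with probability at most $C/N^2$. Lemma \ref{meet} thus gives
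\[
\E B\le Cns^{d/2}M^d\cdot N^{-2}\cdot Ns=CM^d\eta_1 .
\]
By \eqref{moments} and the Cauchy-Schwarz inequality, replacing $\xi_s$ by $Z$ in \eqref{start} costs at most $CN^{-1}(M^d\eta_1)^{1/2}$.

{\bf Step 2. Orthogonality.} For $a\in\cA'$, the color $Z(a)$ has law $U_s(a)=P_s\xi(a)+O(s)$. By \eqref{tv} and the hypothesis, all coordinates of this vector are at least $\frac13\min_l\rho_l$; the exceptional cube has $P_s$-mass $o(1)$. The variables
\[
S_a=\frac{1\{Z(a)=i\}}{U_s(a)_i}-\frac{1\{Z(a)=j\}}{U_s(a)_j},\qquad a\in\cA',
\]
are conditionally independent, centered and bounded. Since $Z(a)$ is conditionally independent of all other coordinates of $Z$, the variables $\nabla_a\Psi(Z)$ and $\Psi(Z)S_a$ have the same conditional mean. As $|\Psi|\le1$,
\[
\Big|\E\sum_{a\in\cA'}\pi_a\nabla_a\Psi(Z)\Big|\le\E\Big|\sum_{a\in\cA'}\pi_aS_a\Big|\le C\Big(\E\sum_{a\in\cA'}\pi_a^2\Big)^{1/2}\le\frac{C\eta_1^{1/2}}N .
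\]
Since $s\le\eta_1^{1/2}$, this completes the proof. \qed

\section{Convergence to equilibrium. Proof of Theorem \ref{main}}\label{s:global}

\subsection{Comparison with oriented percolation}

Fix $\delta$ as in Proposition \ref{forget}. Since $\rho$ invades, there is $\tau_1\ge1$ such that every solution that starts within $\delta$ of $\rho$ on $\{|x|\le L_0\}$ is within $\delta/2$ of $\rho$ on $\{|x|\le L_0+2\}$ at time $\tau_1$. Put
\[
\tau_*=\lceil2L\rceil\tau_1,\qquad\Pi=T_{\tau_*}.
\]

\begin{lem}\label{perc}
There is $\theta_0=o(1)$ with the following property. For every $\xi$, a configuration $X$ of law $\Pi(\xi,\cdot)$ can be coupled with independent labels of the blocks, {\em closed} with probability $\theta_0$ and {\em open} otherwise, so that whenever a block is open and good for $\xi$, all its neighbors are good for $X$.
\end{lem}

\begin{proof}
Suppose that a configuration is good on a ball of radius $r$, with $L_0\le r\le3L$. By Lemmas \ref{conc} and \ref{hydro}, it is w.o.p.\ good on the concentric ball of radius $r+1$ after time $\tau_1$. Iterating, a good block makes all its neighbors good at time $\tau_*$ w.o.p.

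Require also that the duals of all sites in these neighbors stay within distance $KL$ of the block. For a large constant $K$ this holds w.o.p., since $\tau_*=O(L)$ and a block has fewer than $e^L$ sites. Given $\xi$, the combined event depends only on Poisson events within that distance. We thus have a field of events with a fixed range of dependence and probabilities $1-o(1)$. By \cite{LSS97}, it dominates an independent field of density $1-o(1)$.
\end{proof}

\begin{lem}\label{maxc}
There are a constant $K$ and $\theta_1=o(1)$ with the following property. If $\xi$ and $\xi'$ differ only in block $j$, there is a coupling $(X,X')$ of $\Pi(\xi,\cdot)$ and $\Pi(\xi',\cdot)$ such that
\[
\P(X\ne X'\text{ on block }j')\le e^{K-|j-j'|}\quad\text{for all }j'.
\]
If the neighbors of $j$ are good for $\xi$ and $\xi'$, then also $\P(X\ne X')\le\theta_1$.
\end{lem}

\begin{proof}
View a configuration as the sequence of its restrictions to the shells of blocks $\{j':|j'-j|=k\}$, $k\ge0$. By Goldstein's theorem \cite{G79}, two random sequences can be coupled so that, simultaneously for all $k$, the probability that they differ at some index $\ge k$ equals the total variation distance between their tails from $k$ on. By the basic coupling and \eqref{q}, this distance is at most $CnL^de^{C\tau_*-(k-1)L}$. This gives the first bound. For $k=0$, use Proposition \ref{forget}.
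\end{proof}

Suppose that the points $(j,k)\in\Z^d\times\Z$ with $k\ge-k_1$ are labeled open or closed. Call $(j,k)$ {\it wet} if there is a sequence $j_{-k_1},\dots,j_k=j$ with $|j_{l+1}-j_l|\le1$ and with $(j_l,l)$ open for $-k_1\le l<k$. We use two known facts.
\begin{itemize}
\item[(P1)] For each $(j,k)$ and $r\ge1$ there is a family of at most $C^r$ sets, which we call contours of length $r$. Each has at least $cr$ points, all with times in $[k-r,k)$. If $(j,k)$ is not wet, then one of its contours is entirely closed. This is the deterministic contour construction of \cite[Section 10]{D84}, applied to the finite backward cluster of $(j,k)$ in the plane spanned by time and the first axis.
\item[(P2)] Suppose that the labels are independent and $\theta_0$ is small. Then a given point starts an infinite open path with probability at least $\frac12$. Almost surely on this event, for each $j$ and all large $k$, if $(j,k)$ is wet then it is reached by an open path from the given point. This is part of the shape theorem; see \cite{DG82}, and \cite{HS22} for site percolation with general neighborhoods.
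\end{itemize}

\subsection{Paths of disagreement}

\begin{prop}\label{paths}
Let $k_1\ge0$. Label the points with times $-k_1,\dots,-1$ independently, closed with probability $\theta_0$. Let $\xi$ and $\xi'$ be random configurations such that block $j$ is good for both whenever $(j,0)$ is wet. If $\eps$ is small, $|F|\le1$, and $F$ depends on $b$ blocks, then for all $k\ge1$,
\[
\E|\Pi^kF(\xi)-\Pi^kF(\xi')|\le2b\,2^{-k}.
\]
\end{prop}

\begin{proof}
{\bf Step 1. Expansion.} Enumerate the blocks. The {\it hybrid pair of $(X,X')$ at $j$} consists of the two configurations that equal $X'$ on the blocks before $j$ and $X$ on the blocks after $j$, and that equal $X$ and $X'$, respectively, on $j$. For continuous $F'$, the difference $F'(X)-F'(X')$ is the sum over $j$ of the differences of $F'$ on the hybrid pairs.

Fix blocks $j_0,\dots,j_k$. Let $(\sigma_0,\sigma_0')$ be the hybrid pair of $(\xi,\xi')$ at $j_0$. Given $(\sigma_l,\sigma'_l)$, draw $(X,X')$ from Lemma \ref{maxc}, with $X=X'$ if $\sigma_l=\sigma_l'$. Let $(\sigma_{l+1},\sigma'_{l+1})$ be the hybrid pair of $(X,X')$ at $j_{l+1}$. Telescoping at every step gives
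\begin{equation}\label{expand}
\E|\Pi^kF(\xi)-\Pi^kF(\xi')|\le2\sum_{j_0,\dots,j_k}\P(\sigma_l\ne\sigma_l'\text{ for all }l\le k),
\end{equation}
where $j_k$ runs over the $b$ blocks on which $F$ depends.

{\bf Step 2. Labels.} At step $l$, attach to each of $X$ and $X'$ the labels of Lemma \ref{perc}. Call $(j,l)$ closed if block $j$ is closed in either labeling. The two labelings need not be independent of each other. However, if a finite set $S$ is closed, then at least half of it is closed in one of them. Given the past, this has probability at most $(4\sqrt{\theta_0})^{|S|}$. Put $\theta=\max(4\sqrt{\theta_0},\theta_1)$.

A block that is good for $X$ and $X'$ is good for all their hybrids. By induction, if $(j,l)$ is wet then $j$ is good for $\sigma_l$ and $\sigma'_l$.

{\bf Step 3. Contours.} Let $I$ be the set of $l\in\{0,\dots,k-1\}$ for which some neighbor of $j_l$ is not wet at time $l$. For each $l\in I$, (P1) gives a closed contour, of length $r_l$ say. Select the largest $l\in I$, then the largest element of $I$ that is at most $l-r_l$, and so on. The selected contours occupy disjoint time intervals, and their total length $r$ is at least $|I|$.

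Fix the values of $I$ and of the selected contours, and let $S_l$ be the set of their points at time $l$. At each step $l\ge0$ we require that $S_l$ be closed and that $X\ne X'$ on block $j_{l+1}$. Given the past, this has probability at most each of
\[
e^{K-|j_{l+1}-j_l|},\qquad\theta^{|S_l|},\qquad\theta^{1\{l\notin I\}},
\]
and hence at most their geometric mean. At negative times we have the bound $\theta^{|S_l|}$. Since $\sum_l|S_l|\ge cr$ and $r\ge|I|$, the product of these bounds is at most
\[
\theta^{c'k}\,\theta^{c'r}\prod_{l=0}^{k-1}e^{(K-|j_{l+1}-j_l|)/3}
\]
for some constant $c'>0$.

Each time $l$ is outside $I$, or in $I$ and not selected, or selected together with a contour. So the sum of $\theta^{c'r}$ over all choices is at most
\[
\Big(2+3^d\sum_{r\ge1}C^r\theta^{c'r}\Big)^k\le3^k .
\]
Summing over $j_0,\dots,j_k$ bounds \eqref{expand} by $2b(C\theta^{c'})^k$. This suffices, because $\theta=o(1)$.
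\end{proof}

From now on $\eps$ is fixed and small.

\subsection{Construction of the stationary law}

Let $\xi^\circ$ be a configuration that has the same good pattern in every cube. Apply Proposition \ref{paths} with $\xi'=\xi^\circ$, and with $\xi$ obtained from $\xi^\circ$ by $k_1$ steps of Lemma \ref{perc}. This shows that $\Pi^kF(\xi^\circ)$ is a Cauchy sequence. Hence there is a $\Pi$-invariant law $\nu$ such that, for $F$ as in the proposition,
\begin{equation}\label{rate}
|\Pi^kF(\xi^\circ)-\nu(F)|\le2b\,2^{-k}.
\end{equation}

Consider translates of two fixed local functions whose supports are at distance $r$. Under $\Pi^k(\xi^\circ,\cdot)$, their covariance is at most a constant times the probability that their duals meet, which is $O(e^{Ck\tau_*-r/2})$. Take $k$ to be a small multiple of $r$, and apply \eqref{rate} to both functions and to their product. This proves exponential decay of correlations for $\nu$.

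By (P1), each block is good under $\nu$ with probability $1-o(1)$. The law $\nu$ is invariant and mixing under shifts by blocks. So it has infinitely many good blocks a.s., and $\nu(\Omega_*)=1$.

\subsection{Convergence on the event of percolation}

Start from any $\xi_0$. Construct $(\xi_{k\tau_*})_{k\ge0}$ together with the labels of Lemma \ref{perc}, and fill in the process at intermediate times with its conditional law. The labels are independent in space and time. Let $\cF_k$ be generated by the process up to time $k\tau_*$ and by the labels of the steps before $k$. Let $E$ be the event that, for some $j$ and $k$, block $j$ is good at time $k\tau_*$ and $(j,k)$ starts an infinite open path.

\begin{lem}\label{onE}
For every continuous $F$, $\E[F(\xi_{k\tau_*});E]\to\nu(F)\P(E)$ as $k\to\infty$.
\end{lem}

\begin{proof}
We may take $F$ local with $|F|\le1$. Fix $k$. By uniform continuity there is a finite set $W$ of blocks such that changes outside $W$ alter $\Pi^kF$ by at most $2^{-k}$. Let $E_l$ be the event that every block of $W$ that is wet at step $l$ is good at time $l\tau_*$. Goodness spreads along open paths, so (P2) gives $\P(E\setminus E_l)\to0$.

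On $E_l$, let $\hat\xi$ equal $\xi_{l\tau_*}$ on $W$ and $\xi^\circ$ elsewhere. Off $E_l$, let $\hat\xi=\xi^\circ$. Every wet block is good for $\hat\xi$. Proposition \ref{paths} with $k_1=l$, together with \eqref{rate}, gives
\[
\limsup_{l\to\infty}\E\big[|\Pi^kF(\xi_{l\tau_*})-\nu(F)|;E\big]\le(4b+1)2^{-k}.
\]
Since $\P(E\mid\cF_l)\to1_E$ in $L^1$, the difference between $\E[F(\xi_{(l+k)\tau_*});E]$ and $\E[\Pi^kF(\xi_{l\tau_*});E]$ tends to zero. Now let $k\to\infty$.
\end{proof}

\begin{lem}\label{seed}
Suppose that a box of side $r$ contains all colors at time $0$. Then there is an event on which some nearby block is good at time $\tau_*$. It depends only on Poisson events within a bounded distance of the box, and its probability is bounded below. The bounds depend only on $r$ and $\eps$.
\end{lem}

\begin{proof}
Choose a block meeting the box, and choose one site of each color in the box. Take these sites in decreasing order of their first coordinate. Copy the color of each one to the right along the first axis, ending at a site that we call its reservoir. Place the reservoirs well to the right of the box and the block, with first coordinates decreasing by three lattice steps each time. No reservoir and no unused source is overwritten.

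Now paint a good pattern on the block, in increasing order of the first coordinate. Bring each color from its reservoir through the half-space to the right of the block, avoiding the other reservoirs, and then to the left along the first axis. This is a finite sequence of nearest neighbor voter moves. Require that they occur in this order during $[0,\tau_*]$, and that no other event occurs at the sites involved.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We first identify $E$. By (P2),
\begin{equation}\label{levy}
\P(E\mid\cF_k)\ge\tfrac12\,\P\big(\text{some block is good at time }(k+1)\tau_*\mid\cF_k\big).
\end{equation}
The left side converges a.s.\ to $1_E$.

If $\xi_0\in\Omega_*$, then Lemma \ref{seed} and the Borel-Cantelli lemma give infinitely many good blocks at time $\tau_*$. In particular $\xi_{\tau_*}\in\Omega_*$, and the same holds at every later step. So $\P(E)=1$. Under the hypothesis of (3), nucleations alone create infinitely many good blocks from any initial state, and again $\P(E)=1$.

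Let $q=2$. A configuration that is not a trap either has two adjacent sites of different colors, or acquires them by one nucleation. By Lemma \ref{seed}, the right side of \eqref{levy} is bounded below until a trap is reached. On the other hand, no trap is reached on $E$. So $E$ is a.s.\ the event that no trap is ever reached.

By Lemma \ref{onE}, $\nu$ is the only $\Pi$-invariant law carried by $\Omega_*$. Every translate of $\nu$ is such a law. So is $\nu T_t$, because infinitely many of the boxes that contain all colors see no event by time $t$. Hence $\nu_\eps:=\nu$ is translation invariant and stationary.

For continuous $F$, the family $\{T_tF:0\le t\le\tau_*\}$ is compact in the sup norm, so the convergence in Lemma \ref{onE} is uniform over it. Using $\P(E\mid\cF_k)\to1_E$ once more, we get
\[
\E[F(\xi_t);E]\to\nu_\eps(F)\P(E)\qquad(t\to\infty).
\]
This proves (2), (3) and (4).

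It remains to find the limiting densities. Under $\nu_\eps$, the configuration is good on $\{|x|\le L_0\}$ with probability $1-o(1)$. On this event, Lemma \ref{hydro} and the invasion property make $U_t(0)$ as close to $\rho$ as we wish, for a large fixed $t$ and small $\eps$. By stationarity, $\nu_\eps(\xi(0)=i)\to\rho_i$. This completes the proof of (1). \qed

\section{Appendix}

We verify the hypothesis of Theorem \ref{main} for two colors, and then for three families of models.

\subsection{Two colors. Proof of Corollary \ref{two}}

We use the following criterion \cite[Lemma 2.4]{DP15}, which goes back to \cite{AW78}. Let $f_0$ be $C^1$ on $[0,\rho]$, vanish at $0$ and $\rho$, and be positive just to the left of $\rho$. Suppose that $\int_v^\rho f_0>0$ for all $v\in[0,\rho)$. Then for some $\delta_0,L_0>0$, the solution with reaction term $f_0$ and initial value $(\rho-\delta_0)1\{|x|\le L_0\}$ converges to $\rho$ locally uniformly.

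If $f(0)=0$, the criterion applies to $f_0=f$. If $f(0)>0$, it applies after lowering $f$ on a small neighborhood of $0$. The comparison principle gives the lower bound in the definition of invasion, uniformly over the solutions. Exchanging the colors gives the upper bound. Stability is the assumption $f'(\rho)<0$. So Theorem \ref{main}(4) applies, and integrating it against a stationary law gives the last assertion. \qed

\subsection{The spatial Lotka-Volterra model}

Assume (F), call the colors $0$ and $1$, and let $\phi_i$ be the $p$-frequency of color $i$ around a site. In the model of Neuhauser and Pacala \cite{NP99}, a site flips $0\to1$ at rate $\phi_1(\phi_0+\alpha_0\phi_1)$, and $1\to0$ at rate $\phi_0(\phi_1+\alpha_1\phi_0)$.

Start coalescing walks from $0,Y_1,Y_2$, with $Y_1,Y_2$ independent of law $p$. Let $p_3$ be the probability that no two coalesce, and let $p_2$ be the probability that only the last two do. Put $m_0=p_2/(p_2+p_3)$. The next result covers the open cone in which coexistence was proved in \cite{CP07}; see also \cite{CDP13}. Its diagonal $a_0=a_1$ is the case treated in \cite{CP14}.

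\begin{prop}
Let $\alpha_i=1-\eps a_i$, where $a_0,a_1>0$ and $m_0<a_1/a_0<1/m_0$. Then complete convergence holds for all small $\eps$.
\end{prop}

\begin{proof}
After rescaling $\eps$ we may assume $a_i\le1$. The first rate equals $(1-\eps)\phi_1+\eps(\phi_1-a_0\phi_1^2)$, and similarly for the second. Up to a time change, this is a model of our form, with
\[
f(u)=u(1-u)\big[a_1(p_2+p_3(1-u))-a_0(p_2+p_3u)\big].
\]
The bracket is affine, positive at $0$ and negative at $1$. Apply Corollary \ref{two}.
\end{proof}

\subsection{Evolutionary games with $q$ strategies}

For spatial games with weak selection, the reaction term is a replicator field
\[
f_i(u)=u_i\big((\mathsf Au)_i-u\cdot\mathsf Au\big),
\]
where $\mathsf A$ is an explicit modification of the payoff matrix \cite{D14}. An interior point $\rho$ is an evolutionarily stable strategy of $\mathsf A$ if $\mathsf A\rho$ has equal coordinates and $v\cdot\mathsf Av<0$ for all $v\ne0$ with $\sum_iv_i=0$.

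\begin{prop}
If $\mathsf A$ has an interior evolutionarily stable strategy $\rho$, then Theorem \ref{main} applies.
\end{prop}

\begin{proof}
The function $w(u)=\prod_iu_i^{\rho_i}$ is concave on $\Sigma$ and has a nondegenerate maximum at $\rho$. We have
\[
Dw(u)f(u)=-w(u)\,(u-\rho)\cdot\mathsf A(u-\rho)\ge c\,w(u)\big(w(\rho)-w(u)\big).
\]
The second order terms of this inequality at $\rho$ give stability. By concavity, $w(u(t,x))$ is a supersolution of a Fisher-KPP equation. Every nonzero nonnegative solution of that equation tends to $w(\rho)$ locally uniformly \cite{AW78}. Comparison shows that $\rho$ invades.
\end{proof}

\subsection{Potts type nucleation}

The following rule is the one of \cite{MNR13} and of the Potts example in \cite{NRS17}. Fix $\kappa\in(0,1]$. With probability $\kappa$, a nucleation chooses a uniform color. Otherwise it reads two sites, copies their color if they agree, and chooses a uniform color if they disagree.

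\begin{prop}
Under (F) or (L), for every $q$ and every $\kappa>0$, this model is ergodic for all small $\eps$.
\end{prop}

\begin{proof}
Let $\rho$ be the uniform vector, and put $v_i=u_i(1-u_i)$. For a constant $b\ge0$,
\[
f_i(u)=b\Big(\frac1q\sum_jv_j-v_i\Big)+\kappa(\rho_i-u_i).
\]
Since $u_i+u_j\le1$, the $v_i$ are ordered in the same way as the $u_i$. Chebyshev's sum inequality gives $(u-\rho)\cdot f(u)\le-\kappa\|u-\rho\|_2^2$. This proves stability. By the maximum principle, it also shows that all solutions of \eqref{pde} converge uniformly to $\rho$. Apply Theorem \ref{main}(3).
\end{proof}

\end{document}
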